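# Exact threshold for the magnetization jump of the Gutzwiller wave function

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine rigorously when the magnetization of the Gutzwiller wave function jumps to saturation in the half-filled Hubbard model. On the square lattice it does so if and only if $U>8\pi t/(\pi+2)=4.888\ldots t$, and we obtain the critical laws at this point with their exact amplitudes. On the chain the jump is present for every $U>0$. On the cubic lattice it sets in with a nonzero height. We also prove that intersite correlation factors of a fixed finite range, diagonal in the occupation numbers but otherwise arbitrary, cannot remove the jump of the weakly coupled chain.

**keywords**

metamagnetism, Gutzwiller wave function, Hubbard model, Jastrow factor, rigorous results

&nbsp;

Whether a correlated Fermi system polarizes gradually or abruptly in a strong field is an old question for liquid $^3$He and heavy-electron compounds. The Gutzwiller wave function (GWF) [1] is the simplest correlated state in which to ask it. Within the Gutzwiller approximation (GA), Vollhardt found a jump to the full moment above a critical repulsion [2]. Yokoyama and Tokizaki [3] evaluated the GWF itself by Monte Carlo sampling. They saw a jump in one dimension, where the exact solution [4] has none, and also on square lattices of up to $14\times14$ sites for $U/t\gtrsim5$. They attributed it to the lack of intersite correlation factors.

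Kollar and Vollhardt [5] later evaluated the magnetized GWF exactly on the chain, extending Ref. [6]. No such solution is known in two dimensions, where calculations have used sampling, the GA [7], or truncated diagrammatic series [8]. In this paper we replace the missing solution by inequalities that are sharp enough to give the two-dimensional threshold exactly. We then test the remedy proposed in Ref. [3].

We consider the Hamiltonian

$$
{\cal H}=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad t>0,\quad U\ge0,
$$

on $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with even $L\ge4$. Put $W=4Dt$, $u=U/W$ and $\gamma_k=D^{-1}\sum_j\cos k_j$. A closed shell is a set $F=\{k:\gamma_k>\mu\}$ with $\mu\ge0$, and its density is $\nu=|F|/|\Lambda|\le1/2$. In the half-filled Fermi sea $\Phi_\nu$, the down spins fill $F$ and the up spins fill the complement of $F+(\pi,\dots,\pi)$. The magnetization is $m=1-2\nu$, and the GWF is

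$$
\Psi=g^{\sum_x n_{x\uparrow}n_{x\downarrow}}\,\Phi_\nu,\qquad 0\le g\le1. \tag{1}
$$

As $L\to\infty$, its energy per site converges uniformly to a continuous function $e(\nu,g)$. We prove this technical fact last, as Lemma 4.

As in Ref. [3], the magnetization $m(h)$ in a field $h\ge0$ is found by minimizing $e(\nu,g)-hm$. Since $e(0,g)=e(\nu,0)=0$, the saturation field and the jump at saturation are

$$
h_s=-\frac12\inf_{\nu>0,\,g}\frac{e(\nu,g)}{\nu}\ge0,\qquad \Delta m=1-\lim_{h\uparrow h_s}m(h).
$$

If $h_s=0$, any positive field saturates the system, and we set $\Delta m=1$. This cannot happen for $U<W$, because $g=1$ and $\nu\to0$ give $h_s\ge(W-U)/2$.

**Theorem 1.** *For each $D$ there is a threshold $U_*$ such that $\Delta m=0$ for $U<U_*$ and $\Delta m>0$ for $U>U_*$. For $D=1$, $U_*=0$. For $D=2$,*

$$
U_*=\frac{8\pi}{\pi+2}\,t,
$$

*and $\Delta m=0$ at $U=U_*$. For $D\ge3$, $\pi W/(\pi+2)\le U_*\le W$.*

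The jump opens differently in one, two and three dimensions. Below, $\simeq$ means that the ratio of the two sides tends to 1.

**Theorem 2.** *(a) For $D=1$, $\Delta m\simeq 3U/(2\pi^2t)$ as $U\downarrow0$.*

*(b) For $D=2$, let $C=5\pi^2+8\pi+32$. Then $h_s=4t-U/2$ for all $U\le U_*$, and*

$$
\begin{aligned}
1-m(h)&\simeq\frac{8t-U}{2(\pi+2)(U_*-U)}\,\frac{h_s-h}{t} &&(U<U_*,\ h\uparrow h_s),\\
1-m(h)&\simeq2\sqrt{\frac{h_s-h}{Ct}} &&(U=U_*,\ h\uparrow h_s),\\
\Delta m&\simeq\frac{3(\pi+2)^2}{8C}\,\frac{U-U_*}{t} &&(U\downarrow U_*).
\end{aligned}
$$

*(c) For $D=3$, $U_*<W$ and $\liminf_{U\downarrow U_*}\Delta m>0$.*

The one-dimensional statements should also be obtainable from the formulas of Ref. [5]. We include them for comparison.

&nbsp;

First, we derive bounds that hold in every dimension and every finite volume. We write $\int_F$ for $|\Lambda|^{-1}\sum_{k\in F}$ or its limit. For $\nu,g>0$ define

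$$
a=\frac1g,\qquad \lambda=a^2-1,\qquad b=(1-g)^2,\qquad \bar p=\frac{\nu}{\nu+g^2(1-\nu)}=\frac{a^2\nu}{1+\lambda\nu},
$$

$$
s=\frac1\nu\int_F(1-\gamma_k),\qquad \theta=\nu s(2-s).
$$

Let $d$ be the double occupancy per site, and let $p=\nu-d$.

**Lemma 1.** *There are real numbers $p_k$ ($k\in F$) and $\tau$ such that $p=\int_Fp_k$ and*

$$
e=Ud-W\Big[\int_F\gamma_k(1-bp_k)+b\tau\Big], \tag{2}
$$

$$
0\le p_k\le\bar p,\qquad |\tau|\le\min\{\theta p,\,d\},\qquad d^2\le g^2p\,(1-\nu-d). \tag{3}
$$

*In particular, $\nu^2\le p\le\nu\bar p$.*

*Proof.* Apply the standard transformation $c_{x\uparrow}\to(-1)^{x_1+\dots+x_D}c^\dagger_{x\uparrow}$ (see Ref. [5]), which leaves the hopping term unchanged. Let $X$ and $Y$ be the sets occupied by the new up and down particles. The amplitude of (1) becomes proportional to

$$
a^{|X\cap Y|}\,\Phi(X)\,\Phi(Y),
$$

where $\Phi$ is the real Slater determinant of the space $V={\rm span}\{e^{ikx}:k\in F\}$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation under the normalized squared amplitude. This law is symmetric in $X$ and $Y$, with $p=\mathbb P(x\in X\cap Y)$ and $d=\mathbb P(x\in Y\setminus X)$.

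We use three standard facts about a Slater determinant whose one-particle space $V'$ has projector $\Pi$ [9]:

- The joint occupation probabilities are the principal minors of $\Pi$.
- $\Pi_{xx}=\max_{v\in V'}|v(x)|^2/\|v\|^2$.
- Given a particle at $x$, the others form the Slater determinant of $\{v\in V':v(x)=0\}$.

Let $P$ be the projector on $V$, and let $N$ be multiplication by the indicator of $Y$. Put $A=1+(a-1)N$ and $B=PNP$. For fixed $Y$, the state of $X$ is the Slater determinant of $AV$, whose projector is

$$
\Pi=AGA,\qquad G=P(1+\lambda B)^{-1}P,\qquad 0\le G\le P .
$$

For $x\in Y$ and $v\in V$ we have $\|Av\|^2\ge(\nu^{-1}+\lambda)|v(x)|^2$. For $x\notin Y$ we have $\Pi_{xx}\le\nu$. Hence

$$
\Pi_{xx}\le\bar p\quad\text{for all }x. \tag{4}
$$

The matrix $M=\mathbb E[NG]$ is translation invariant, so it commutes with $P$. Since $M=MP$, it follows that

$$
M=\mathbb E[B(1+\lambda B)^{-1}],\qquad \mathbb E\,G=P-\lambda M. \tag{5}
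$$

Put $p_k=a^2\langle k|M|k\rangle$. Since $\langle k|B|k\rangle=\nu$ for $k\in F$, Jensen's inequality gives $0\le p_k\le\bar p$. Also $p=\mathbb E[N_x\Pi_{xx}]=a^2M_{xx}=\int_Fp_k$.

For nearest neighbors $x,y$, expanding $A_xA_y$ and using (5) gives

$$
\mathbb E\,\Pi_{xy}=P_{xy}-(a-1)^2\big(M_{xy}-\mathbb E[N_xN_yG_{xy}]\big).
$$

By cubic symmetry and the symmetry between $X$ and $Y$, the kinetic energy per site is $-W\,\mathbb E\,\Pi_{xy}$. This proves (2), where in the transformed variables

$$
\tau=a^2\,\mathbb E[N_xN_yG_{xy}]=\langle n_{x\downarrow}n_{y\downarrow}c^\dagger_{x\uparrow}c_{y\uparrow}\rangle .
$$

The Schwarz inequality and the reflection exchanging $x$ and $y$ give

$$
|\tau|\le\mathbb P(x,y\in Y,\ x\in X,\ y\notin X)\le d .
$$

Now condition on a set $X$ with $x\in X$ and $y\notin X$, and on the event $x\in Y$. Let $A'\ge1$ be the analogue of $A$ built from $X$, so that $A'_y=1$. The conditional probability that $y\in Y$ is

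$$
\max_{v\in V,\ v(x)=0}\frac{|v(y)|^2}{\|A'v\|^2}\le P_{yy}-\frac{P_{xy}^2}{P_{xx}}=\nu-\nu(1-s)^2=\theta .
$$

Thus $|\tau|\le\theta p$.

For the last bound we use spin-reflection positivity in the spirit of Lieb [10]. The kernel

$$
a^{2|(X\cap Y)\setminus\{x\}|}=\sum_{S\not\ni x}\lambda^{|S|}\,1_{S\subset X}\,1_{S\subset Y}
$$

is positive semidefinite. Sum it against $\Phi(X)^2\Phi(Y)^2$ with the two occupations of $x$ held fixed. The result is a positive semidefinite $2\times2$ matrix. After normalization its diagonal entries are $1-\nu-d$ and $g^2p$, and its off-diagonal entry is $d$. This completes (3). Since $g\le1$, that bound also gives $d\le\nu(1-\nu)$, that is, $p\ge\nu^2$. ∎

It is convenient to work with the energy per reversed spin,

$$
\varphi(\nu,g)=\frac{e}{W\nu}+1-u=s-\frac{up}{\nu}+\frac b\nu\Big(\int_F\gamma_kp_k-\tau\Big), \tag{6}
$$

and with $\varphi(\nu)=\min_g\varphi(\nu,g)$. Note that $\varphi(\nu,1)=s-u\nu$ and $\varphi(\nu,0)=1-u$.

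By (3), $\int_F\gamma_kp_k\ge p-\bar p\nu s$. Therefore

$$
\nu\varphi(\nu,g)\ge\nu s(1-b\bar p)+p\,[\,b(1-\theta)-u\,]. \tag{7}
$$

In the first term we have $1-b\bar p\ge0$ and $\nu\ge p/\bar p$. This yields our main inequality,

$$
\varphi(\nu,g)\ge\frac p\nu\,(Q-u),\qquad Q=s+\alpha g^2+\beta(1-g)^2, \tag{8}
$$

where $\alpha=s/\nu-s$ and $\beta=1-s-\theta$. The function $Q$ involves only $g$ and free-band quantities. For $\alpha,\beta>0$,

$$
\min_g\,[\alpha g^2+\beta(1-g)^2]=\frac{\alpha\beta}{\alpha+\beta}. \tag{9}
$$

These inequalities extend by continuity to $g=0$ and to $L=\infty$. We work at $L=\infty$ in proving Theorems 1 and 2.

We can now state a criterion for the jump. Let $u<1$, and choose $g_0>0$ with $(1-g_0)^2>u$. As $\nu\to0$ we have $\beta\to1$. For small $\nu$, (8) then gives $\varphi(\nu,g)\ge0$ if $g\le g_0$, and $\varphi(\nu,g)\ge-u\nu/g_0^2$ if $g\ge g_0$. Since $\varphi(\nu,1)\to0$, we obtain $\varphi(\nu)\to0$. For $u\ge1$, compare with couplings $u'\uparrow1$ using $p\le\nu$, and use $\varphi(\nu,0)=1-u$. In both cases $\varphi$ extends continuously to $\nu=0$, with

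$$
\varphi(0)=\min\{0,1-u\}.
$$

Up to a constant, the function minimized in a field is

$$
W\nu\,[\varphi(\nu)-\min\varphi]-2(h_s-h)\nu,\qquad 2h_s=W-U-W\min\varphi. \tag{10}
$$

Let $\nu_*$ be the largest minimizer of $\varphi$ on $[0,1/2]$. For $h<h_s$, every minimizer of (10) is at least $\nu_*$. By continuity these minimizers tend to $\nu_*$ as $h\uparrow h_s$. Hence

$$
\Delta m=2\nu_* . \tag{11}
$$

This also holds when $h_s=0$, since $\varphi$ is then constant.

To exclude a jump, we must therefore show that $\varphi(\nu)>0$ at every density, including densities far from saturation. The next lemma does this.

**Lemma 2.** *Let $D\ge2$ and $u=u_0:=\pi/(\pi+2)$. Then $\varphi(\nu,g)\ge\nu^2/1000$ for all $0<\nu\le1/2$ and $0\le g\le1$.*

*Proof.* We use $0.611<u_0<0.6111$.

Suppose first that $s\ge1/2$, and put $\delta=d/\nu$. The Fermi sea minimizes the kinetic energy, so $\varphi\ge s-u_0+u_0\delta$. If $\delta\ge1/5$, this is at least $1/2-4u_0/5>1/100$.

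If $\delta\le1/5$, then $\delta\ge1-\bar p\ge g^2/(1+g^2)$ gives $g\le1/2$, so $b\ge1/4$. Since $\int_F\gamma_k(1-p_k)\le d$ and $\tau\le d$, the bracket in (2), divided by $\nu$, is at most

$$
(1-b)(1-s)+2b\delta\le\tfrac12-b\big(\tfrac12-2\delta\big)\le\tfrac38+\tfrac12\delta .
$$

Hence $\varphi\ge\frac58-u_0+(u_0-\frac12)\delta>1/100$.

Suppose now that $s\le1/2$. We first prove the band estimate

$$
s\ge\frac{\pi\nu}{2}-\frac{(\pi\nu)^2}{9}. \tag{12}
$$

For $D=2$, the set $F$ lies in $|k|\le\pi$. Convexity of $\cos\sqrt z$ on $[0,\pi^2]$ gives $1-\gamma_k\ge(1-\cos|k|)/2$ there. The right side increases with $|k|$. Its average over $F$ is therefore at least its average over the disk $|k|^2\le4\pi\nu$, which has the same area. The bound $(1-\cos|k|)/2\ge|k|^2/4-|k|^4/48$ now gives (12).

For $D>2$ we use

$$
\nu(1-s)=\min_\mu\Big[\mu\nu+\int\frac{d^Dk}{(2\pi)^D}(\gamma_k-\mu)_+\Big].
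$$

Here $\gamma_k$ is the mean of its two-dimensional versions over all pairs of axes. By convexity of the positive part, $s$ is at least its two-dimensional value, so (12) holds again.

The right side of (12) increases with $\nu$ and equals $1/2$ at $\pi\nu=3/2$. Thus $\pi\nu\le3/2$. Inserting this in (12) gives $\pi\nu\le3s$, and inserting that in turn gives $s/\nu\ge\pi/2-\pi s/3$. Since $s(2-s)\le3/4$, we obtain

$$
\alpha\ge\frac\pi2-\Big(1+\frac\pi3\Big)s,\qquad \beta\ge1-\Big(1+\frac9{4\pi}\Big)s .
$$

These bounds are affine in $s$. Hence $Q\ge(1-2s)Q_0+2sQ_1$, where

$$
Q_0=\frac\pi2g^2+(1-g)^2,\qquad Q_1=\frac12+\Big(\frac\pi3-\frac12\Big)g^2+\Big(\frac12-\frac9{8\pi}\Big)(1-g)^2 .
$$

By (9), $Q_0\ge u_0$ and

$$
Q_1\ge\frac12+\frac{0.547\times0.141}{0.688}>0.612>u_0+0.0009 .
$$

So $Q-u_0\ge0.0018\,s\ge0.0018\,\nu$. The claim follows from (8) and $p\ge\nu^2$. ∎

&nbsp;

Next, we expand the energy near saturation. This shows that $u_0$ cannot be increased in two dimensions, and it gives the critical amplitudes. Put

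$$
\varepsilon=\frac{u}{1-u}-\frac\pi2=\frac{(\pi+2)(u-u_0)}{2(1-u)} .
$$

**Lemma 3.** *Let $D=2$. Uniformly for $u$ in compact subsets of $[0,1)$,*

$$
\varphi(\nu)=-\varepsilon\nu+\kappa(u)\nu^2+O(\nu^3), \tag{13}
$$

*where $\kappa$ is continuous and $\kappa(u_0)=C/12$.*

*Proof.* We first exclude small $g$. By (3), $p\ge d^2/g^2$, so $p/\nu\ge\min\{1/2,\nu/4g^2\}$. If $g_0$ and $\nu$ are small, then $Q-u\ge(1-u)/2$ for $g\le g_0$. Fix $g_0$ small enough. For all small $\nu$ and $g\le g_0$, (8) then gives $\varphi(\nu,g)>2\nu>\varphi(\nu,1)$, because $s\simeq\pi\nu/2$. We may therefore keep $a$ in a bounded interval containing $1/(1-u)$. Then $\bar p=O(\nu)$.

We estimate $p$ in finite volume, with errors uniform in $L$. Let $I_j=|\Lambda|^{-1}\mathbb E\,{\rm Tr}B^j$. By (5),

$$
p=a^2\,[\nu^2-\lambda I_2+O(I_3)] .
$$

With $v=P\delta_0$ we have $\|v\|^2=\nu$ and $I_3=\mathbb E[N_0\|PNv\|^2]$. Condition on $X$ and on $0\in Y$, and let $N'$ be the indicator of $Y\setminus\{0\}$. These remaining particles form a Slater determinant with a projector $\Pi'$, whose diagonal is at most $\bar p$ by (4). Their covariance matrix $\delta_{yz}\Pi'_{yy}-(\Pi'_{yz})^2$ is thus at most $\bar p$ times the identity. The matrix $v(y)P_{yz}v(z)$ is positive semidefinite with trace $\nu^2$. So the conditional mean of $\|PN'v\|^2$ is at most $\bar p^2\nu+\bar p\nu^2$. Since $PNv=\nu v+PN'v$, we get $I_3=O(\nu^4)$.

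For $y\ne0$, the symmetry between $X$ and $Y$ gives

$$
\mathbb E[N_0N_y]=\mathbb E\big[A_0^2A_y^2(G_{00}G_{yy}-G_{0y}^2)\big]=\nu^2-P_{0y}^2+O(\nu^3),
$$

uniformly in $y$. Indeed, $A_0A_y\ne1$ has probability at most $2\nu$, and all entries of $G$ and $P$ are bounded by $\nu$. Moreover, $P-G$ is positive semidefinite, with mean diagonal entries at most $\lambda\nu^2$ by (5).

Using $I_2=\sum_yP_{0y}^2\,\mathbb E[N_0N_y]$ and $\sum_yP_{0y}^2=\nu$, we find

$$
p=a^2\Big[\nu^2-\lambda\Big(2\nu^3-\sum_yP_{0y}^4\Big)\Big]+O(\nu^4). \tag{14}
$$

This step holds in any dimension. For $D=1$ and $L=\infty$, the sum equals $2\nu^3/3$, and (14) agrees with the expansion of Eq. (47) of Ref. [5].

Now take $D=2$ and $L=\infty$. The set $F$ lies between two disks of radii $\sqrt{4\pi\nu}\,(1+O(\nu))$. By Parseval's identity, $\sum_yP_{0y}^4$ is the integral over $q$ of the squared measure of $F\cap(F+q)$. Two unit disks at distance $2\cos(w/2)$ overlap in an area $w-\sin w$. Hence

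$$
\nu^{-3}\sum_yP_{0y}^4=\frac2{\pi^2}\int_0^\pi(w-\sin w)^2\sin w\,dw+O(\nu)=1-\frac{16}{3\pi^2}+O(\nu).
$$

The set $F$ differs from the disk of equal area by a set of measure $O(\nu^2)$, on which $\gamma_k$ varies by $O(\nu^2)$. Averaging $1-\gamma_k=|k|^2/4-(k_1^4+k_2^4)/48+O(|k|^6)$ over that disk gives

$$
s=\frac\pi2\nu-\frac{\pi^2}{12}\nu^2+O(\nu^3).
$$

It follows that $|\tau|\le\theta p=O(\nu^4)$. Furthermore, $\bar p-p_k$ is nonnegative with integral $O(\nu^3)$, and $1-\gamma_k=O(\nu)$ on $F$. Thus $\int_F(1-\gamma_k)p_k=a^2\nu^2s+O(\nu^4)$.

Put $\eta=ua^2-(a-1)^2$. Substitution in (6) gives

$$
\varphi(\nu,g)=\Big(\frac\pi2-\eta\Big)\nu+\Big[\Big(1+\frac{16}{3\pi^2}\Big)\lambda\eta-\frac\pi2(a-1)^2-\frac{\pi^2}{12}\Big]\nu^2+O(\nu^3).
$$

The first coefficient equals $-\varepsilon+(1-u)(a-a_u)^2$, where $a_u=1/(1-u)$. Moving $a$ away from $a_u$ can therefore lower $\varphi$ only by $O(\nu^3)$. This proves (13), with $\kappa(u)$ equal to the square bracket at $a=a_u$. At $u=u_0$ we have $a_u=1+\pi/2$ and $\eta=\pi/2$, so $\kappa(u_0)=5\pi^2/12+2\pi/3+8/3=C/12$. ∎

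*Proof of Theorem 1.* For $u\ge1$ we have $\varphi(\nu)\le1-u=\varphi(0)$ for all $\nu$, so $\nu_*>0$. For $u<1$, (11) shows that a jump occurs exactly when $\varphi(\nu)\le0$ for some $\nu>0$. By (6), $\varphi$ decreases with $u$. Hence a threshold $U_*\le W$ exists.

For $D=1$, $s=1-\sin(\pi\nu)/(\pi\nu)\le\pi^2\nu^2/6$. So $\varphi(\nu,1)<0$ for small $\nu$ whenever $u>0$. For $D\ge2$, Lemma 2 excludes a jump for $u\le u_0$. For $D=2$ and $u_0<u<1$, Lemma 3 gives $\varphi(\nu)<0$ for small $\nu$. ∎

*Proof of Theorem 2.* (a) If $\varphi(\nu,g)<0$, then (7) and $\theta\le1/2$ force $b<2u$. For small $u$, wherever $\varphi(\nu)<0$ we thus have

$$
(1-2u)s-\frac{u\nu}{(1-\sqrt{2u})^2}\le\varphi(\nu)\le s-u\nu .
$$

Since $s$ increases with $\nu$ and $s\simeq\pi^2\nu^2/6$, it follows that $\nu_*\simeq3u/\pi^2$. Here $u=U/4t$.

(b) For $u\le u_0$ we have $\min\varphi=0$, so $h_s=4t-U/2$. The minimizers of (10) tend to zero as $h\uparrow h_s$, and (13) applies to them. For $u<u_0$ it gives $\nu\simeq(h_s-h)/(8t|\varepsilon|)$. For $u=u_0$ it gives $\nu^2\simeq(h_s-h)/(Ct)$. These are the first two laws.

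For $u>u_0$, Lemma 2 and $p\le\nu$ give $\varphi(\nu)\ge\nu^2/1000-(u-u_0)$. Hence $\nu_*\to0$ as $u\downarrow u_0$. Then (13) gives $2\nu_*\simeq12\varepsilon/C$, with $\varepsilon\simeq(\pi+2)^2(U-U_*)/32t$.

(c) Take $u=1$ and $g=\sqrt\nu/2$. By (3), $d\le\nu/2$, so $p\ge\nu/2$. Since $1-b\ge g$, (6) gives $\varphi\le s-(g-\theta)/2$ for small $\nu$. This is negative, because $s$ is of order $\nu^{2/3}$ and $\theta\le\nu$. It remains negative for $u$ slightly below 1, so $U_*<W$.

Fix $u_1$ with $U_*/W<u_1<1$. As $\nu\to0$ we have $\alpha\to\infty$ and $\beta\to1$. By (8) and (9), there is $\nu_1>0$ such that $\varphi>0$ on $(0,\nu_1]$ for all $u\le u_1$. Any jump at these couplings is at least $2\nu_1$. ∎

The coefficient $\varepsilon$ is the same in the GA, so the value of $U_*$ could have been guessed from the curvature of the GA energy at $m=1$. Lemmas 2 and 3 show that this value is exact for the true GWF, and that no state of smaller magnetization intervenes earlier.

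Incidentally, Goto [11] has recently shown that $n$ pairs in the attractive Hubbard model have at least $n$ times the lowest energy of one pair. By the transformation used in Lemma 1, the exact saturation field is then $(W-U+E_b)/2$, where $E_b$ is the two-particle binding energy. On the square lattice $E_b>0$ for every $U>0$. Theorem 2(b) shows that the GWF recovers none of it for $U\le U_*$.

&nbsp;

We turn to the intersite factors proposed in Ref. [3]. On the chain, consider the states

$$
J\Phi_\nu,\qquad J=\prod_x w\big(n_{x\uparrow},n_{x\downarrow},\dots,n_{x+\ell-1\,\uparrow},n_{x+\ell-1\,\downarrow}\big), \tag{15}
$$

where $w$ is any complex function of the occupations of $\ell$ consecutive sites. It may vanish on some configurations, and it may depend on $\nu$, $U$ and $L$. This class contains all translation-invariant charge and spin Jastrow factors of finite range, as well as doublon–holon factors [12].

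**Theorem 3.** *Let $D=1$ and $0<U\le t/(18\ell^3)$, and let $L\ge8\ell$ be a multiple of $2\ell$. Every nonzero state (15) satisfies*

$$
e\ge(U-4t)\nu-10\ell^2U\nu^2. \tag{16}
$$

*If $w$ is fully optimized at each $\nu$ and $L$ is large enough, then at no field does the magnetization lie in the interval $1-U/(140\ell^2t)<m<1$.*

*Proof.* We normalize the state and use the variables $X,Y$ of Lemma 1. In the transformed operators, put

$$
T=t\sum_{x\sigma}\big\langle(c_{x\sigma}-c_{x+1\,\sigma})^\dagger(c_{x\sigma}-c_{x+1\,\sigma})\big\rangle .
$$

Then $L[e-(U-4t)\nu]=T-U\,\mathbb E|X\cap Y|$. So (16) follows once we prove

$$
\mathbb E|X\cap Y|\le18\ell^3\,T/t+10\ell^2\nu^2L. \tag{17}
$$

Call a pair at $y\in X\cap Y$ *crowded* if another particle lies in the window $|x-y|<2\ell$. That window then contains two particles of the same spin. We use local exclusion, as in Ref. [13]. The second eigenvalue of the Neumann Laplacian on $4\ell-1$ sites is at least $1/(4\ell^2)$. Hence the bonds of the window contribute to $T$ at least $t/(4\ell^2)$ times the probability of a crowded pair at $y$. Each bond lies in fewer than $4\ell$ windows, so the mean number of crowded pairs is at most $16\ell^3T/t$.

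For an uncrowded pair at $y$, write $X=S\cup\{y\}$. Let $f(x)$ be the modulus of the amplitude of $(S\cup\{x\},Y)$, with $f=0$ on $S$. Then

$$
f(y)^2\le2f(y+\ell)^2+2\ell\sum_{x=y}^{y+\ell-1}[f(x)-f(x+1)]^2 .
$$

For given $S$ and $Y$, different admissible $y$ use disjoint bonds. Summed over $S$, $Y$ and $y$, the last term is therefore at most $2\ell T/t$.

Call a particle *isolated* if all other particles are at distance at least $\ell$. The particle moved to $y+\ell$ is isolated. Thus (17) follows if the mean number of isolated particles of $X$ in the set $Y+\ell$ is at most $5\ell^2\nu^2L$.

Fix a residue class $\Lambda_j$ modulo $\ell$, and condition on $Y$ and $X\setminus\Lambda_j$. Let $\Omega$ be the set of sites of $\Lambda_j$ at distance at least $\ell$ from all these particles. The isolated particles of $X$ in $\Lambda_j$ are exactly those in $\Omega$.

Condition also on $X\setminus\Omega$. The number of particles in $\Omega$ is now fixed, and $J$ does not depend on their positions. They therefore form a Slater determinant whose one-particle space is a subspace of the restriction $V|_\Omega$. Their density is at most

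$$
\rho_\Omega(x)=\max_{v\in V}\frac{|v(x)|^2}{\sum_{z\in\Omega}|v(z)|^2}.
$$

Let $n_j=\dim V|_{\Lambda_j}\le\nu L$. Then $\sum_{x\in\Omega}\rho_\Omega(x)=\dim V|_\Omega\le n_j$. Translation invariance gives $\rho_\Omega(x)\ge\rho_{\Lambda_j}(x)=n_j\ell/L$. Subtracting the contribution of the sites outside $Y+\ell$, we obtain

$$
\sum_{x\in\Omega\cap(Y+\ell)}\rho_\Omega(x)\le\frac{n_j\ell}{L}\big(|\Lambda_j\setminus\Omega|+|Y|\big)\le5\ell\nu^2L .
$$

In the last step, each of at most $2\nu L$ particles excludes at most two sites of $\Lambda_j$. Summing over the $\ell$ classes proves (17).

In terms of $\varphi=e/(W\nu)+1-u$, (16) reads $\varphi(\nu)\ge-10\ell^2u\nu$. For large $L$, the choice $J=1$ at a density $\nu_1$ close to $3u/\pi^2$ gives $\varphi(\nu_1)\le s-u\nu_1<-u^2/7$. A density $0<\nu<\nu_1$ can compete in a field with both $0$ and $\nu_1$ only if $\varphi(\nu)\le\varphi(\nu_1)$. Hence every optimal $\nu>0$ satisfies $2\nu\ge u/(35\ell^2)=U/(140\ell^2t)$. ∎

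&nbsp;

Finally, we supply the thermodynamic limit. Zero-freeness of the norm of partially projected states, and the resulting analyticity, are established in Ref. [14]. We need the kinetic energy as well, and give a direct argument of the same Lee–Yang type.

**Lemma 4.** *If $L\to\infty$, $\nu_L\to\nu$ and $g_L\to g$, then the double occupancy and the energy per site of (1) converge to limits that depend only on $(\nu,g)$.*

Closed-shell densities become dense in $[0,1/2]$, so the lemma implies that the limits are continuous and the convergence is uniform.

*Proof.* By Lemma 1, both quantities are $O(\min\{\nu_L,g_L\})$, so we may assume $\nu,g>0$. Fix neighbors $x,y$. For an operator $O$ on these two sites that conserves the number of each spin, put

$$
Z_O(\lambda)=\Big\langle O\prod_{z\ne x,y}(1+\lambda n_{z\uparrow}n_{z\downarrow})\Big\rangle_0 ,
$$

where the average is in the transformed Fermi sea. Both quantities are ratios $Z_O/Z_{O'}$, with $O$ and $O'$ continuous in $g$ and $O'\ge1$. It suffices to show that $Z_O/Z_1$ converges locally uniformly on $[0,\infty)$.

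Let $K$ be a matrix on $\{x,y\}$ with $\|K\|<1$, and let $\Gamma(1+K)$ be the multiplicative second quantization of $1+K$. For one spin,

$$
\Big\langle\Gamma(1+K)\prod_{z\ne x,y}(1+\zeta_zn_z)\Big\rangle_0=\det\nolimits_V[P(1+K+\zeta)P].
$$

This does not vanish if all $\zeta_z$ lie outside ${\cal A}=\{{\rm Re}\,\zeta\le-1\}$, because the Hermitian part of the matrix is then positive definite.

The Asano–Ruelle lemma [15] states the following. Let ${\cal A}$ be closed with $0\notin{\cal A}$. If $q_0+q_1\zeta+q_2\zeta'+q_3\zeta\zeta'\ne0$ for all $\zeta,\zeta'\notin{\cal A}$, then $q_0+q_3\lambda\ne0$ for all $\lambda\notin-{\cal A}\cdot{\cal A}$.

Apply it site by site to the product of the two spin factors. For $O=\Gamma(1+K)\otimes\Gamma(1+K')$, we get $Z_O(\lambda)\ne0$ outside the closed set $-{\cal A}\cdot{\cal A}$, which misses $[0,\infty)$. For such $\lambda$, $Z_O$ is a polynomial of degree at most 4 in $(K,K')$ with no zero in $\|K\|,\|K'\|<1$. Factoring it along complex lines through the origin gives $|Z_O/Z_1|\le16$. These operators span all admissible $O$. Each $Z_O/Z_1$ is therefore bounded, uniformly in $L$, on a fixed connected neighborhood of $[0,\infty)$.

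By the linked-cluster theorem, each Taylor coefficient at $\lambda=0$ is a finite sum of diagrams connected to $x$ or $y$ (cf. Ref. [6]). Write each vertex sum as a sum over $\Lambda$ minus the terms $z=x,y$. In momentum space, every diagram is then a Riemann sum of a product of phases and indicator functions of $F$, and so it converges. Vitali's theorem completes the proof. ∎

&nbsp;

In conclusion, the Monte Carlo estimate $U/t\gtrsim5$ of Ref. [3] is replaced by the exact threshold $8\pi/(\pi+2)$, together with the critical laws on both sides of it. On the chain, removing the spurious jump by a diagonal correlation factor would require a range that diverges as $U\to0$.

Our results concern the jump into the saturated state at half filling. They do not exclude other discontinuities at smaller $m$, and they do not cover off-diagonal factors or the periodic Anderson model. Nor do they decide whether $h_s$ stays positive at large $U$ for $D\ge2$, which is the question of a Brinkman–Rice transition in finite dimensions [16].
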